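# Exact weighted L∞ fitting under slope and curvature constraints in near-linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durfee, Gao, Rao and Wild showed that the best weighted L∞ fit to $n$ data points, subject to bounds on first and second differences, can be approximated within $\varepsilon$ in $O(n\log(U/\varepsilon))$ time. We solve the same problem exactly in $O(n\log n)$ expected time and $O(n\log^2 n)$ worst-case time. When the second differences are bounded on one side only, we solve it exactly in deterministic $O(n)$ time. This optimal bound covers every regression problem named in their main theorem.

## 1. Introduction

We are given $x_1<\dots<x_n$, values $y_i$ and weights $w_i>0$. The indices are called *nodes*. *Edge* $t$ joins nodes $t-1$ and $t$ and has length $h_t=x_t-x_{t-1}$. For $f\in\mathbb R^n$ put $f'_t=(f_t-f_{t-1})/h_t$. Call $f$ *admissible* if

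$$p_t\le f'_t\le q_t\quad(2\le t\le n),\qquad \alpha_i\le f'_{i+1}-f'_i\le\beta_i\quad(2\le i\le n-1). \tag{1}$$

The bounds are part of the input and may be infinite. The task is to find an admissible vector attaining

$$\lambda^*=\min_{f\text{ admissible}}\ \max_i w_i|f_i-y_i|.$$

Up to rescaling the second-order bounds, this is the problem of Durfee, Gao, Rao and Wild [6]. As there, time means arithmetic operations and comparisons on a real RAM.

### Previous results

The paper [6] solves the decision problem in $O(n)$ time. Bisection then gives its main theorem: an additive $\varepsilon$-approximation in $O(n\log(U/\varepsilon))$ time, where $U=(\max w_i)(\max y_i-\min y_i)$. That theorem is stated for convex, isotonic, Lipschitz isotonic and convex isotonic regression. The method applies to all of (1) when $U$ is an upper bound on $\lambda^*$. We know of no later improvement.

Exact linear-time algorithms are known for weighted isotonic regression (Stout [13]) and for unweighted convex regression (Ubhaya [14]; see also [6]). In weighted convex regression the optimum is determined by three data points, so Chan's technique [3] can be used to obtain linear *expected* time.

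General tools give less for the full problem. Algorithms for linear programs of small treewidth [5] retain a factor $\log(1/\varepsilon)$. Megiddo's parametric search [10], applied to a sequential linear-time decision procedure, takes quadratic time. The recently announced strongly polynomial algorithms for linear programming [11, 9] have very large exponents.

### New results

**Theorem 1.** For arbitrary bounds (1), the value $\lambda^*$ and an optimal vector can be computed exactly in $O(n\log n)$ expected time. The algorithm is always correct and takes $O(n\log^2 n)$ time for every outcome of its random choices.

**Theorem 2.** If all $\beta_i=+\infty$, or all $\alpha_i=-\infty$, then $\lambda^*$ and an optimal vector can be computed exactly in deterministic $O(n)$ time. The weights and the other bounds are arbitrary.

Theorem 2 includes weighted convex, concave, isotonic, Lipschitz isotonic, convex isotonic and Lipschitz convex regression. We leave open whether linear time is possible for two-sided curvature bounds.

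The two-sided case is harder because the optimum can depend on linearly many data points. For example, take $x_i=i$ with $n$ odd, and require zero curvature at the even nodes only. The only relation among $f_1$, $f_n$ and the even entries is $f_1-2f_2+2f_4-\dots\pm f_n=0$, which involves all of them.

We show that the optimum is certified by an alternating chain of tight data points (Section 4). Given solutions for the two halves of the input, we can confine these points to disjoint windows without knowing $\lambda^*$ (Section 5). The problem then becomes a one-dimensional convex recurrence, which we solve for all $\lambda$ simultaneously (Section 6).

## 2. Preliminaries

Put $l_i=y_i-\lambda/w_i$ and $u_i=y_i+\lambda/w_i$. Call $\lambda$ *feasible* if some admissible $f$ satisfies $l\le f\le u$.

**Decision algorithm [6].** For finite bounds and a given $\lambda$, one can find such an $f$, or report that none exists, in $O(n)$ time.

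It therefore suffices to compute $\lambda^*$.

### Normalization

The constraints (1) are difference constraints on a path, with the slopes as variables. One forward and one backward pass find an admissible vector or show that there is none. Let $\Lambda$ be the error of this vector. Every vector of error at most $\Lambda$ has slopes bounded in absolute value by

$$K=(\max y_i-\min y_i+2\Lambda/\min w_i)/\min h_t .$$

We may therefore intersect each $[p_t,q_t]$ with $[-K,K]$, and then replace infinite curvature bounds by the redundant bounds $\pm2K$.

Admissible slope vectors are closed under componentwise minimum and maximum. Using two passes again, we replace $p$ and $q$ by the least and greatest admissible slope vectors.

Choose vectors $A,B$ with $A'_{i+1}-A'_i=\alpha_i$ and $B'_{i+1}-B'_i=\beta_i$. The curvature constraints say that $f-A$ is convex and $f-B$ is concave. Thus, for every admissible slope vector $s$, including $p$ and $q$,

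$$s_t-A'_t\ \text{ is nondecreasing in } t,\qquad s_t-B'_t\ \text{ is nonincreasing in } t. \tag{2}$$

The problem has two symmetries. The *flip* $f\mapsto-f$ replaces $(l,u,A,B,p,q)$ by $(-u,-l,-B,-A,-q,-p)$. The *reversal* $x\mapsto-x$ reverses the order of the nodes and negates all slopes. We state definitions and lemmas in one orientation and use all their symmetric versions.

### Parametric search

We run computations with $\lambda$ symbolic [10]. Numbers that depend on $\lambda$ are affine functions, and the computation branches on their signs. We maintain an open interval $I=(\lambda^-,\lambda^+)$ with $\lambda^-<\lambda^*\le\lambda^+$. A sign test is *resolved* when its outcome is constant on $I$. Everything computed is therefore valid throughout $I$.

The computation consists of threads that may fork in two and join. Following Cole [4], we give the threads weights. A fork splits the weight evenly, and a join keeps the smaller weight.

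In one *round*, we run every thread until it waits at a join or is *blocked* at an unresolved test. We then decide feasibility at the weighted median of the roots of the blocked tests, and shrink $I$. This releases at least half of the blocked weight. We halve the weight of each released thread. Consequently,

$$\text{each round multiplies the total blocked weight by at most }3/4. \tag{3}$$

Suppose a computation starts with one thread and has at most $D$ forks and tests on any execution path. We call $D$ its *depth*. By (3), it needs $O(D)$ rounds. If there are $O(n)$ threads, each round costs $O(n)$ beyond the work of the threads themselves.

We also use Cole's result [4] that $O(n)$ affine functions can be sorted in this sense with $O(\log n)$ feasibility tests and $O(n\log n)$ further time.

**Lemma 3.** Let $v_i,\bar v_i$ be affine functions of $\lambda$, and let the nodes be partitioned into intervals. In $O(n\log n)$ time we can shrink $I$ and compute:

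- the upper hull of the points $(x_i,v_i)$ in each interval;
- for every $j$, the maximum of $(v_i-\bar v_j)/(x_i-x_j)$ over the nodes $i>j$ of its interval.

*Proof.* We use square-root divide and conquer, as in Atallah and Goodrich [2], on all intervals in parallel. Split an interval of $N$ nodes into about $\sqrt N$ equal groups, and recurse on them in parallel.

For every pair of groups, find the upper common tangent of their hulls in $O(\log N)$ steps [12]. For each group, select the steepest of its tangents to later groups, taking the farthest contact point in case of ties. The hull of the suffix starting with that group leaves the group along this tangent. Following the selected tangents represents every such suffix hull by $O(\sqrt N)$ subarrays, with no further tests.

Finally, each $j$ finds its tangent to the hull of the later groups by binary search, and compares it with the recursive answer.

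The depth satisfies $D(N)=D(\sqrt N)+O(\log N)=O(\log N)$. The work satisfies $W(N)=\sqrt N\,W(\sqrt N)+O(N\log N)=O(N\log N)$. There are $O(N)$ threads at any time. ∎

## 3. Reduction to a merging step

**Proposition 4.** Let $3\le c\le n-1$. Suppose we are given $\lambda_0<\lambda^*$, together with admissible vectors of error at most $\lambda_0$ on the nodes $[1,c-1]$ and on the nodes $[c,n]$. Then $\lambda^*$ can be computed deterministically in $O(n\log n)$ time.

*Proof of Theorem 1 from Proposition 4.* We use the random-order idea of Chan [3]. Instances of constant size are solved directly. Otherwise, split the nodes into two halves, which inherit the normalization.

Solve a randomly chosen half recursively, and call its optimum $\lambda_0$. Test the other half at $\lambda_0$. If it is infeasible, solve it recursively and replace $\lambda_0$ by its optimum.

Now $\lambda_0\le\lambda^*$, and both halves are feasible at $\lambda_0$. If the whole instance is also feasible there, return $\lambda_0$. Otherwise apply Proposition 4.

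The second recursive call occurs only if the second half has the strictly larger optimum. This has probability at most $1/2$. The expected time thus satisfies $E(n)\le\frac32E(\lceil n/2\rceil)+O(n\log n)$, giving $E(n)=O(n\log n)$. Making both calls every time costs $O(n\log^2n)$. ∎

Sections 4–6 prove Proposition 4. We write $g$ for both given vectors. For the analysis only, fix an optimal vector $b$ and put $s=b'$. **In Sections 4 and 5, everything is evaluated at $\lambda^*$.** In particular, $l<g<u$.

## 4. Alternating chains

A *chain* is a sequence of nodes $k_0<\dots<k_T$ with $T\ge1$, called *pivots*. The pivots are alternately *upper* ($b_k=u_k$) and *lower* ($b_j=l_j$), starting with either type. The pivots $k_1,\dots,k_{T-1}$ are *inner*. We require two conditions.

First, at an inner lower pivot $j$ we have $s_j-A'_j=s_{j+1}-A'_{j+1}$, and we call this number $m$. At an inner upper pivot $k$ we have $s_k-B'_k=s_{k+1}-B'_{k+1}$, and we call this number $M$.

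Second, if an upper pivot $k$ and a lower pivot $j$ are consecutive, then

$$s_t=\begin{cases}\min(q_t,\ M+B'_t,\ m+A'_t)&\text{for }k<t\le j,\\ \max(p_t,\ m+A'_t,\ M+B'_t)&\text{for }j<t\le k.\end{cases} \tag{4}$$

Here $M$ belongs to $k$ and $m$ belongs to $j$. The term of a pivot that is not inner is omitted.

**Lemma 5.** A chain exists.

*Proof.* Linear programming duality gives multipliers $\mu,\nu,\rho$ such that

$$\sum_i\mu_i\delta_i+\sum_t\nu_t\delta'_t+\sum_i\rho_i(\delta'_{i+1}-\delta'_i)=0\qquad\text{for all }\delta\in\mathbb R^n.$$

A positive multiplier means that the corresponding upper bound ($u_i$, $q_t$ or $\beta_i$) is tight at $b$. A negative one means that the lower bound is tight. Since $l<u$, the dual constraint for $\lambda$ reads $\sum|\mu_i|/w_i=1$, so $\mu\ne0$.

Put $\rho_1=\rho_n=0$ and $\pi_t=\sum_{i<t}\mu_i$. A constant vector $\delta$ gives $\pi_{n+1}=0$, and step vectors give

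$$\nu_t+\rho_{t-1}-\rho_t=h_t\pi_t. \tag{5}$$

Call edge $t$ *slack* if $s_t<q_t$. A slack edge has $\nu_t\le0$. We have two propagation rules.

- **(R)** If edge $i$ is slack, $\rho_i<0$ and $\pi_{i+1}\ge0$, then edge $i+1$ is slack and $\rho_{i+1}<0$. Indeed, $s_{i+1}=s_i+\alpha_i<q_i+\alpha_i\le q_{i+1}$, and (5) applies.
- **(L)** If edge $i+1$ is slack, $\rho_i>0$ and $\pi_i\ge0$, then edge $i$ is slack and $\rho_{i-1}>0$. Indeed, $s_i=s_{i+1}-\beta_i<q_{i+1}-\beta_i\le q_i$, and (5) applies.

Let $k_0$ be the first node with $\mu_{k_0}\ne0$. We maintain the following invariant, up to a flip: the current pivot $k$ is upper, $\pi_{k+1}>0$, and either $k=k_0$ or $\rho_k>0$.

Let $j>k$ be the first node with $\pi_{j+1}\le0$. Then $\mu_j<0$. By (5), every slack edge $t\in(k,j]$ has $\rho_{t-1}>0$ or $\rho_t<0$.

If $\rho_{t-1}>0$, rule (L) gives $\rho_k,\dots,\rho_{t-1}>0$, and hence $s_t=M+B'_t$. This cannot happen when $k=k_0$, because (L) would continue and give $\rho_1>0$. So if no slack edge in $(k,j]$ has $\rho_t<0$, we end the chain at $j$, and (4) holds.

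Otherwise, consider any slack edge $t\in(k,j]$ with $\rho_t<0$. Rule (R) gives $\rho_t,\dots,\rho_{\bar\jmath}<0$, where $\bar\jmath\ge j$ is the first node after $k$ with $\pi_{\bar\jmath+1}<0$. This node exists because $\rho_n=0$, and it has $\mu_{\bar\jmath}<0$. The sequence $s-A'$ is constant on the edges $t,\dots,\bar\jmath+1$. We take $\bar\jmath$ as the next pivot. Both (4) and the flipped invariant hold, and we continue. ∎

Fix a chain. For an inner lower pivot $j$, define

$$\psi_i=A_i+(b_j-A_j)+m(x_i-x_j).$$

Convexity of $b-A$ gives $\psi\le b$. The *arc* of $j$ is the set of edges with $s_t=m+A'_t$. It is an interval containing the edges $j$ and $j+1$, and $b=\psi$ at the endpoints of all its edges.

The next lemma shows that, in the right half, $b$ crosses $g$ after each inner pivot before leaving that pivot's arc.

**Lemma 6.** Let $j\ge c$ be a lower pivot with a successor $k$. Then $j$ is inner and $s_{j+1}>g'_{j+1}$. Moreover, some edge $d\in(j,k]$ on the arc of $j$ satisfies $b_d>g_d$ and, if $k$ is inner, $s_{d+1}\le g'_{d+1}$.

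*Proof.* Use downward induction along the chain, for both types of pivot. Since $b_j<g_j$ and $b_k>g_k$, there is a last edge $d\in(j,k]$ with $s_d>g'_d$. It satisfies $b_d-g_d\ge b_k-g_k>0$ and $s_d>p_d$.

If $k$ is inner, the flipped statement for $k$ gives $M+B'_{k+1}=s_{k+1}<g'_{k+1}$. By (2), $M+B'_d<g'_d<s_d$. Together with the choice of $d$, it also gives $s_{d+1}\le g'_{d+1}$.

In all cases, the maximum in (4) at edge $d$ must be attained by $m+A'_d$. So $j$ is inner and $d$ is on its arc. Finally, $m+A'_t-g'_t$ is nonincreasing and positive at $d$, so it is positive at $j+1$. ∎

Lemma 6 and its symmetric versions imply $k_0<c\le k_T$.

## 5. Confining the pivots to windows

A *window* is an interval $[a,e]\subseteq[2,n-1]$ labelled lower or upper. A lower window *fits* an inner lower pivot $j$ if:

- it contains $j$, and $l\le\psi$ on it;
- edge $a$ is on the arc of $j$, unless $j=k_1$;
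- edge $e+1$ is on the arc of $j$, unless $j=k_{T-1}$.

We will construct fitting windows using quantities that do not depend on $b$.

### Bounds on the number $m$

For $i<j$, write

$$\operatorname{sl}(v_i,\bar v_j)=\frac{(\bar v_j-A_j)-(v_i-A_i)}{x_j-x_i}.$$

Define

$$\hat u_i=\min\Big\{\min_{k\le i}\Big(u_k+\sum_{k<t\le i}h_tq_t\Big),\ \min_{k\ge i}\Big(u_k-\sum_{i<t\le k}h_tp_t\Big)\Big\},$$

$$\xi_j=\max_{i<j}\operatorname{sl}(\hat u_i,l_j),\qquad \zeta_j=\min_{i>j}\operatorname{sl}(l_j,\hat u_i).$$

For a lower window $W$, put $\zeta(W)=\min_{i\in W}\zeta_i$. Upper pivots and upper windows use the flipped definitions.

We have $b\le\hat u\le u$. Convexity of $b-A$ therefore gives

$$\xi_i\le s_i-A'_i\qquad(2\le i\le n). \tag{6}$$

**Lemma 7.** Let $j$ be an inner lower pivot with successor $k$.

1. If $l_i\le\psi_i$, then $\xi_i\le m\le\zeta_i$.
2. We have $\zeta_j\le s_k-A'_k$.
3. If $j=k_{T-1}$, then $\zeta_j=m$. If $j=k_1$, then $\xi_j=m$.

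*Proof.* Part 1 follows from $\hat u\ge\psi$. For part 2, $\zeta_j\le\operatorname{sl}(b_j,b_k)\le s_k-A'_k$.

For part 3, let $j=k_{T-1}$, and let $i$ be the last edge of $(j,k]$ on its arc. By (4), $s_t=p_t$ for $i<t\le k$. Hence $\hat u_i=b_i=\psi_i$ and $\zeta_j\le m$. Part 1 gives equality. The claim for $k_1$ follows by reversal. ∎

### The right end of a window

For $c\le i\le n-1$, define

$$\gamma_i=\min_{\tau>i}\operatorname{sl}(l_i,g_\tau).$$

Let $r(i)$ be the **largest** index that minimizes $\gamma$ on $[i,n-1]$, and put

$$\theta_i=\max\Big\{\gamma_i,\ \max_{i<j\le r(i)}\operatorname{sl}(l_i,l_j)\Big\}.$$

In the next two proofs we subtract $A$ from all vectors and $A'$ from all slopes. Thus $A=0$, the vectors $b$ and $g$ are convex, and $\psi$ is a line.

Let $\Gamma^i$ be the line through $(x_i,l_i)$ with slope $\gamma_i$. It touches $g$ at some node after $i$. Since $g$ is convex and $l_i<g_i$,

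$$\Gamma^i\le g\ \text{ on }[c,n],\qquad \gamma_i>g'_{i+1}. \tag{7}$$

**Lemma 8.** Let $j\ge c$ be an inner lower pivot with successor $k$. Then $\theta_j\le m$. If $c\le a\le j$ and edge $a$ is on the arc of $j$, then $[a,r(a)]$ fits $j$. If in addition $k$ is inner, then $r(a)<k$.

*Proof.* Fix such an $a$; the choice $a=j$ is always available. Take $d$ from Lemma 6. Since $\psi_d>g_d$, we have $\gamma_j<m$. Let $\Gamma^j$ touch $g$ at $\tau>j$.

For $a\le i<j$ we have $l_i\le b_i=\psi_i\le\Gamma^j(x_i)$. By (7), $\gamma_i\ge\gamma_j$. For $i\ge\tau$ we have $\gamma_i>g'_{i+1}\ge\gamma_j$. Therefore

$$j\le r(a)=r(j)<\tau .$$

On $[a,d]$ we have $l\le b=\psi$. If $\tau>d$, then $\psi>g$ at both $d$ and $\tau$, so $\psi>g>l$ on $[d,\tau]$. Hence $l\le\psi$ on $[a,r(a)]$. Together with $\gamma_j<m$, this gives $\theta_j\le m$.

If $k$ is inner, then $g'_{d+1}\ge s_{d+1}\ge m>\gamma_j$. The nonnegative function $g-\Gamma^j$ is then strictly increasing from $d$ on, so $\tau\le d$. Thus $j+1\le r(a)+1\le d\le k$, and edge $r(a)+1$ is on the arc. ∎

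### The left end of a window

Given a node $i_0\ge c$ and $\sigma\in\mathbb R\cup\{+\infty\}$, let $a(i_0,\sigma)$ be the first node $a\in[i_0,n-1]$, if any, with

$$\theta_a+A'_a\le\min(q_a,\ \sigma+B'_a). \tag{8}$$

**Lemma 9.** Let $j$ be an inner lower pivot, and let $c\le i_0\le j$. Suppose that $s_j-B'_j\le\sigma\le M\le+\infty$ and

$$s_t=\min(q_t,\ M+B'_t,\ m+A'_t)\qquad(i_0\le t\le j).$$

Then $a=a(i_0,\sigma)$ exists, $a\le j$, and edge $a$ is on the arc of $j$.

*Proof.* Node $j$ satisfies (8), because $\theta_j\le m=s_j$. So $a\le j$.

Suppose that $s_a<m$. Then $a<j$ and $s_a=\min(q_a,M+B'_a)$. By (7) and (8),

$$s_{a+1}\ge s_a\ge\theta_a\ge\gamma_a>g'_{a+1}.$$

For $a<t\le j$, each of the three terms defining $s_t$ is at least $g'_t$:

- $q_t\ge g'_t$ by admissibility;
- $M+B'_t-g'_t$ is nondecreasing and is positive at $a+1$;
- $m>g'_{j+1}\ge g'_t$ by Lemma 6.

Hence $b-g$ is nondecreasing on $[a,j]$. It is negative at $j$, so $b<g$ throughout $[a,j]$.

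Since $s_j=m>s_a$, we have $\operatorname{sl}(l_a,l_j)\ge\operatorname{sl}(b_a,b_j)>s_a\ge\theta_a$. The definition of $\theta_a$ then forces $r:=r(a)<j$.

The line $\Gamma^r$ starts at $l_r\le b_r$ and has slope $\gamma_r\le\gamma_a\le s_a$. So $\Gamma^r\le b<g$ on $[r,j]$. It therefore touches $g$ after $j$, and it passes on or below $(x_j,l_j)$. This gives $\gamma_j\le\gamma_r$, contradicting the choice of $r$ as the largest minimizer. ∎

### Six candidate sequences

To *extend to the right* from an upper window $W$ ending at $e\ge c-1$, compute $a=a(e+1,-\zeta(W))$ and append the lower window $[a,r(a)]$. From a lower window, use the flipped rule. Repeat until no node passes the test. Extension to the left is defined by reversal.

Consider the following three constructions and their flips.

1. Start with the lower window $[c,r(c)]$ and extend in both directions.
2. Do the same after a flip and a reversal. The starting window is then upper and ends at $c-1$.
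3. On the right, start with the lower window $[a,r(a)]$, where $a=a(c,+\infty)$, and extend to the right. On the left, do the same after a flip and a reversal. Concatenate the two parts, either of which may be empty.

Each construction gives an increasing sequence of disjoint windows of alternating types.

**Lemma 10.** If $T\ge2$, one of the six sequences contains consecutive windows that fit $k_1,\dots,k_{T-1}$.

*Proof.* First consider an extension step. Suppose that $W$ fits an upper pivot and ends before its successor $j$, which is inner. Parts 1 and 2 of Lemma 7, flipped, give $s_j-B'_j\le-\zeta(W)\le M$. By Lemmas 9 and 8, the next window fits $j$. It ends before the successor of $j$ if that pivot is inner. Thus extension works up to the last inner pivot, and by reversal it also works to the left.

It remains to start correctly. Let $k<c\le j$ be consecutive pivots. After a flip, assume that $k$ is upper. Consider which term attains the minimum in (4) at edge $c$.

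If it is $m+A'_c$, then $[c,r(c)]$ fits $j$ by Lemma 8, and construction 1 works. If it is $M+B'_c$, construction 2 works by symmetry.

If it is $q_c$, then (2) shows that the term $M+B'_t$, if present, is at least $q_t$ for all $t\ge c$. So if $j$ is inner, Lemma 9 applies with $i_0=c$ and $\sigma=M=+\infty$. The symmetric statement holds if $k$ is inner. Hence construction 3 works. ∎

## 6. Computing the optimum

### Computing the windows

Start with $I=(\lambda_0,\Lambda)$. Carry out the following steps symbolically, in all orientations.

1. Compute $\hat u$. Up to known constants, this requires only prefix and suffix minima and pairwise comparisons, which sorting provides.
2. Compute $\xi,\zeta,\gamma$ by Lemma 3. Sort the $\gamma_i$ to obtain $r$.
3. Compute $\theta$ by Lemma 3. This is possible because each level set of $r$ is an interval ending at its common value.
4. Sort together $0$ and all the functions $\theta_a+A'_a-q_a$, $\theta_a+A'_a-B'_a$ and $-\zeta_i$. This resolves all tests (8). The six sequences are then obtained by linear scans.
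5. Compute the upper hull of $l-A$ on every lower window, and the lower hull of $u-B$ on every upper window.
6. Call a node $j$ of a lower window a *seed* if the line of slope $\xi_j$ through $(x_j,l_j-A_j)$ lies on or above that window's hull. Define upper seeds by flipping. Find all seeds by parallel binary searches.

These steps take $O(n\log n)$ time. Afterwards, either $\lambda^*=\lambda^+$, or $\lambda^*\in I$ and all computed objects agree at $\lambda^*$ with those of Section 5.

### A convex recurrence

Fix one sequence of windows $W_\kappa=[a_\kappa,e_\kappa]$. For lower and upper windows respectively, put

$$L_\kappa(m;i)=A_i+\max_{j\in W_\kappa}\big(l_j-A_j+m(x_i-x_j)\big),$$

$$H_\kappa(M;i)=B_i+\min_{k\in W_\kappa}\big(u_k-B_k+M(x_i-x_k)\big).$$

Here $m$ and $M$ are variables. Suppose that $W_\kappa$ is lower and has a predecessor. With $e=e_{\kappa-1}$ and $a=a_\kappa$, define

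$$\Phi_\kappa(M,m,\lambda)=L_\kappa(m;a-1)-H_{\kappa-1}(M;e)-\sum_{e<t<a}h_t\min(q_t,\ M+B'_t,\ m+A'_t).$$

This function is jointly convex and is nonincreasing in $M$ and in $\lambda$. As a function of $m$, it decreases strictly from $+\infty$ to $-\infty$.

Let $F_\kappa(z,\lambda)$ be the unique $m$ with $\Phi_\kappa(-z,m,\lambda)=0$. Its epigraph is the set where $\Phi_\kappa(-z,m,\lambda)\le0$. So $F_\kappa$ is convex, nondecreasing in $z$ and nonincreasing in $\lambda$. For upper windows, define $F_\kappa$ by flipping.

For $\lambda\in I$, set

$$z_\kappa(\lambda)=\max\Big(\{F_\kappa(z_{\kappa-1}(\lambda),\lambda)\}\cup\{\xi_j(\lambda): j\text{ is a seed of }W_\kappa\}\Big). \tag{9}$$

The recurrence starts at the first window that has a seed, where the first term is omitted. By induction, every $z_\kappa$ is convex, piecewise linear and nonincreasing.

The *value* of an inner pivot is its number $m$ if it is lower, and $-M$ if it is upper.

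**Lemma 11.** Suppose that $\lambda^*\in I$ and $T\ge3$, and take the windows given by Lemma 10. For each of them, $z_\kappa(\lambda^*)$ is the value of its pivot. For the last of them, $z_\kappa=\zeta(W_\kappa)$ at $\lambda^*$.

*Proof.* Work at $\lambda^*$. We first show that windows preceding the chain cannot make $z_\kappa$ too large. Call $z$ *sound* for a lower window $W_\kappa$ if

$$z\le s_{e_\kappa+1}-A'_{e_\kappa+1}\qquad\text{and}\qquad L_\kappa(z;e_\kappa)\le b_{e_\kappa}.$$

Use the flipped definition for upper windows. Any number below a sound number is sound.

We claim that every $z_\kappa$ is sound. If $j$ is a seed, then $L_\kappa(\xi_j;j)=l_j\le b_j$. By (6) and convexity of $b-A$, the number $\xi_j$ is sound.

For the other term of (9), put $\bar m=\operatorname{sl}(b_{a-1},b_{e_\kappa})$. The corresponding chord of $b-A$ lies on or above $l-A$ on $W_\kappa$. Hence $\bar m$ is sound, $L_\kappa(\bar m;a-1)\le b_{a-1}$, and $s_t\le\bar m+A'_t$ for $t<a$.

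Put $\bar M=-z_{\kappa-1}$. Soundness of $z_{\kappa-1}$ gives $H_{\kappa-1}(\bar M;e)\ge b_e$ and $s_t\le\bar M+B'_t$ for $t>e$. Therefore

$$\Phi_\kappa(\bar M,\bar m,\lambda^*)\le b_{a-1}-b_e-\sum_{e<t<a}h_ts_t=0 .$$

So $F_\kappa(z_{\kappa-1},\lambda^*)\le\bar m$, which proves the claim.

Now consider the window fitting $k_1$, which we may assume is lower. By Lemma 7, $\xi_{k_1}=m$. Since $l\le\psi$ on the window, $k_1$ is a seed, and so $z_\kappa\ge m$. Since $T\ge3$, edge $e_\kappa+1$ is on the arc. Soundness then gives $z_\kappa\le m$.

Next take two consecutive fitting windows, say upper and then lower, whose pivots have numbers $M$ and $m$. The definition of fitting gives $H_{\kappa-1}(M;e)=b_e$ and $L_\kappa(m;a-1)=b_{a-1}$. By (4), $\Phi_\kappa(M,m,\lambda^*)=0$, so $F_\kappa(-M,\lambda^*)=m$. By Lemma 7, every seed contributes at most $m$. The first assertion follows by induction.

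The last assertion follows from parts 1 and 3 of Lemma 7. ∎

### Evaluating the recurrence

**Lemma 12.** All roots in $I$ of all the equations $z_\kappa=\zeta(W_\kappa)$ can be found in $O(n\log n)$ total time.

*Proof.* Store the linear pieces of the current function in a balanced tree ordered by $\lambda$. Use lazy tags for maps $z\mapsto c_1z+c_2\lambda+c_3$; a similar tree is used in [1]. Splitting, joining and applying such a map take time logarithmic in the number of pieces. So does intersecting a convex graph with a line: search by slope for the minimum of their difference, and then search on each side of it.

Consider a transition from an upper window to a lower window $W_\kappa$, and let $N=e_\kappa-a_{\kappa-1}+1$. Put $M(\lambda)=-z_{\kappa-1}(\lambda)$, which is concave, and $m(\lambda)=F_\kappa(z_{\kappa-1}(\lambda),\lambda)$, which is convex.

*Regimes.* By (2), the minimum in $\Phi_\kappa$ is attained by $M+B'_t$, $q_t$ and $m+A'_t$ on three consecutive runs of edges, some possibly empty. A *regime* specifies these runs, a hull vertex attaining $L_\kappa$, and a hull vertex attaining $H_{\kappa-1}$.

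Within a regime, $\Phi_\kappa$ is affine, so $m$ is an affine function of $(z_{\kappa-1},\lambda)$. Prefix sums give its coefficients in constant time.

The validity of a regime is expressed by $O(1)$ linear inequalities. We compare $m$ and $M$ with the adjacent hull slopes, and we compare the three terms at the ends of each run. After substituting for $m$, these are half-planes in the $(\lambda,z_{\kappa-1})$-plane. A constant number of line intersections therefore finds how far to the right a regime remains valid.

*Number of regime changes.* Consider the differences between $m(\lambda)$ and the slopes of its hull, the corresponding differences for $M(\lambda)$, and the pairwise differences of the three terms at each edge. Their signs determine which regimes are valid. There are $O(N)$ such functions. Each is convex or concave, because hull slopes are affine on $I$. Hence each changes sign $O(1)$ times.

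A left-to-right sweep of $I$ thus has $O(N)$ stages. In each stage we find a regime valid immediately to the right of the current point. We split off the part of the graph on which it remains valid, apply its affine map, and append the result to the output tree.

*Finding a regime.* Evaluate at the current point plus an infinitesimal, comparing affine functions first by value and then by slope. For fixed $M$ and $\lambda$, write $\Phi_\kappa=\phi_1(m)+\phi_2(m)$, where $\phi_1$ is the term $L_\kappa$. Both parts are nonincreasing.

The breakpoints of $\phi_1$ are the hull slopes. Those of $\phi_2$ are the numbers $\min(q_t,M+B'_t)-A'_t$, which are sorted by (2). One binary search finds where $q_t$ and $M+B'_t$ cross. After that, each part can be evaluated at any of its own breakpoints in constant time.

Take the median remaining breakpoints $m_1$ and $m_2$ of the two lists, say with $m_1\le m_2$; the other case is symmetric. If $\phi_1(m_1)+\phi_2(m_2)\ge0$, the root is at least $m_1$. Otherwise it is less than $m_2$. Either outcome discards half of one list. When a list is exhausted, we know an affine piece of that part which is valid at the root. We substitute it and finish by binary search in the other list. This finds a regime in $O(\log n)$ time.

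*Total cost.* The sizes $N$ sum to at most $2n$. Each stage and each seed creates $O(1)$ pieces and uses $O(1)$ tree operations. So there are always $O(n)$ pieces, and the total time is $O(n\log n)$.

Finally, $\zeta(W_\kappa)$ is affine and strictly increasing on $I$. Each equation therefore has at most one root, which one search finds. ∎

### Proof of Proposition 4

Form a list of $O(n)$ candidates. It contains $\lambda^+$ and the roots in $I$ of the following equations:

- $l_j=\hat u_j$, for all $j$;
- $\xi_j=\zeta_j$, for all $j\in[2,n-1]$ and both types;
- $z_\kappa=\zeta(W_\kappa)$, for all six sequences.

In each equation the difference of the two sides is strictly monotone, so there is at most one root.

The list contains $\lambda^*$. This is clear if $\lambda^*=\lambda^+$, so suppose that $\lambda^*\in I$. If $T=1$, then (4) gives $l_j=\hat u_j$ at the lower pivot $j$. If $T=2$, Lemma 7 gives $\xi_{k_1}=\zeta_{k_1}$. If $T\ge3$, Lemma 11 applies.

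Hence $\lambda^*$ is the smallest feasible candidate. Sorting and binary search with the decision algorithm find it in $O(n\log n)$ time. This proves Proposition 4 and Theorem 1. ∎

## 7. Linear time for one-sided curvature bounds

We now prove Theorem 2. After a flip, assume that there are no upper curvature bounds. Normalize as in Section 2 and subtract $A$. Admissibility now means convexity together with $p\le f'\le q$, where $p$ and $q$ are nondecreasing. Choose vectors $P,Q$ with $P'=p$ and $Q'=q$.

We design a feasibility test that becomes faster as the parametric search proceeds. This principle goes back to Frederickson (see [8]) and is also used in [7, 13].

### A decision procedure on a tree

Use the binary tree of dyadic intervals of nodes. It has $O(n2^{-\eta})$ intervals at height $\eta$. For an interval $J$, we represent three things:

- the greatest admissible vector $G_J\le u$ on $J$;
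- the least concave majorant $C_J$ of $l$ on $J$, and the maxima of $l-P$ and $l-Q$ on $J$;
- a flag stating whether $G_J\ge l$ on $J$.

The flag at the root says whether $\lambda$ is feasible.

**Lemma 13.** These data can be represented by one constant-size record per interval. Given the records of its descendants, a record at height $\eta$ can be computed in $(\eta+2)^{O(1)}$ steps. The parameter $\lambda$ enters only through affine functions and tests of their signs.

*Proof.* Leaves are immediate, and an interval with only one child inherits its data. Let $J$ have left child $J_1$ and right child $J_2$.

Extend $G_{J_1}$ to the right with slopes $q$, and extend $G_{J_2}$ to the left with slopes $p$. Call the resulting vectors $E_1$ and $E_2$. Both are convex, and $E_1-E_2$ is nondecreasing. Thus $E=\min(E_1,E_2)$ consists of two consecutive convex parts.

Every admissible $f\le u$ satisfies $f\le E$. Also, $E\le u$ and $p\le E'\le q$.

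The greatest convex minorant of $E$ is obtained by inserting at most one chord, say from node $i$ to node $k$. For $i<t\le k$, the slope $\omega$ of this chord satisfies

$$p_t\le p_k\le E'_k\le\omega\le E'_{i+1}\le q_{i+1}\le q_t .$$

The minorant is therefore admissible, and it equals $G_J$.

So $G_J$ has $O(1)$ pieces. Each is a restriction of a child's vector, a line, or a vertical translate of $P$ or $Q$. The record lists these pieces. Any entry of $G_J$ can be evaluated in $O(\eta+1)$ steps by descending the tree. Nested binary searches find the crossing of $E_1$ and $E_2$, and then the chord. Likewise, $C_J$ consists of parts of $C_{J_1}$ and $C_{J_2}$ joined by one chord. The two maxima are immediate.

If a child's flag is false, so is the flag of $J$. Otherwise, only the new pieces of $G_J$ need checking. Each check asks for the maximum of $l_i-\omega x_i$, $l_i-P_i$ or $l_i-Q_i$ on a subinterval. Decompose that subinterval into $O(\eta+1)$ descendants of $J$. On each one, use a stored maximum or a binary search on its concave majorant. ∎

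### Proof of Theorem 2

Run this procedure symbolically, with the scheduling of Section 2 and the initial interval $I=(-1,\Lambda)$. Each leaf starts a thread of weight 1. The threads of two children join to compute their parent's record.

To decide feasibility at a median $\lambda\in I$, reuse all finished records, which are valid throughout $I$. Compute only the unfinished records, numerically and in scratch space. They form a subtree containing the root, so they can be listed in time proportional to their number. A round therefore costs $(\eta+2)^{O(1)}$ for each unfinished interval of height $\eta$. This also pays for the weighted median.

By Lemma 13, a thread working at height at most $\eta$ has weight at least $2^{-D_\eta}$, where $D_\eta=(\eta+2)^{O(1)}$. Every unfinished interval has a blocked thread in its subtree, and subtrees of the same height are disjoint. By (3), after $R$ rounds the number of unfinished intervals of height $\eta$ is at most

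$$\min\big\{O(n2^{-\eta}),\ n\,2^{D_\eta}(3/4)^R\big\}.$$

Summing over $R$ gives $O\big((D_\eta+\eta+1)\,n2^{-\eta}\big)$. The total time, including the symbolic computation itself, is thus

$$\sum_{\eta\ge0}n\,2^{-\eta}(\eta+2)^{O(1)}=O(n).$$

At the end, the flag of the root is constant on $I$. Values just above $\lambda^-$ are infeasible, so all of $I$ is infeasible. Hence $\lambda^*=\lambda^+$, and one call to the decision algorithm returns an optimal vector. ∎
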